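\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} \textit{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Symmetry breaking in ferromagnetic chains]{Translation symmetry breaking in one-dimensional Ising ferromagnets. Sparse couplings and non-periodic Gibbs states}
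\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model on $\Z$ with summable, translation invariant pair couplings $J\geq0$ and no external field. When $J$ is monotone, or sufficiently regular, all Gibbs measures are known to be translation invariant. We show that this fails for general $J$. The Dyson coupling $\beta|r|^{-\alpha}$, with $1<\alpha<2$ and $\beta$ large, has arbitrarily small nonnegative $\ell^1$ perturbations for which some Gibbs measure has magnetization at least $9/10$ at one site and at most $-9/10$ at another. The perturbed model has infinitely many non-periodic extremal Gibbs measures. The proof is an induction in which an external field is repeatedly traded for weak couplings of very long range and a weaker field farther away.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Aizenman and Higuchi \cite{Aiz80,Hig81} says that every Gibbs measure of the nearest-neighbor Ising model on $\Z^2$ is a mixture of the plus and minus states. On $\Z^3$ this is false, because of the interface states of Dobrushin \cite{Dob72}. We study the same question for ferromagnetic chains, whose formal Hamiltonian is
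\[
H(\sigma)=-\sum_{\{x,y\}\subseteq\Z}J(x-y)\sigma_x\sigma_y,\qquad J\geq0,\qquad \sum_rJ(r)<+\infty .
\]
The inverse temperature is absorbed in $J$.

\medskip

Such chains have a phase transition if $J$ decays slowly \cite{Dys69,FS82}, and their \emph{translation invariant} Gibbs measures are completely understood. After work of Lebowitz \cite{Leb77} and Bodineau \cite{Bod06}, Raoufi \cite{Rao20} proved that they are mixtures of the plus and minus states for every irreducible summable $J\geq0$. The classification of all Gibbs measures thus reduces to one question: can a ferromagnetic chain break translation invariance?

\medskip

The known results all point to a negative answer. Under a regularity condition on $J$, which covers monotone couplings, every Gibbs measure is translation invariant at every temperature (cf. \cite{BLP79,FVV82} and \cite[Thm. 9.5]{Geo11}). Rigid interfaces do exist in anisotropic long-range ferromagnets on $\Z^2$ (cf. \cite{CELR18}), but the reflection argument behind them \cite{vB75} needs an infinite hyperplane. Non-periodic Gibbs states on $\Z$ were obtained in \cite{EM90,EZ97} by the convexity method of Israel \cite{Isr79}, with interactions that are not ferromagnetic. Those states are components of translation invariant Gibbs measures, and by Raoufi's theorem this mechanism is not available for ferromagnets. To our knowledge, the case of a general summable $J\geq0$ has remained open.

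\medskip

We settle it here: ferromagnetic chains \emph{can} break translation invariance (cf. Theorem \ref{thm:main}). The couplings for which this happens are dense in $\ell^1$ among those that dominate a low temperature Dyson coupling, and they have infinitely many non-periodic extremal Gibbs measures (cf. Corollary \ref{cor:main}). Hence the regularity condition above cannot be dropped for ferromagnets, nor can the invariance assumption in Raoufi's theorem be dropped on $\Z$.

\medskip

The proof combines Kac limits \cite{LP66}, duplicated spins \cite{Leb74}, Dyson's hierarchical comparison \cite{Dys69}, reflection inequalities \cite{MMS77,Sch77}, and the lattice argument for ordering maximizers \cite{Top78}. Adding ever weaker interactions of ever longer range is in the spirit of Bramson and Kalikow \cite{BK93}.

\bigskip

\noindent\textbf{Outline of the paper.} Section \ref{sec:as} fixes the assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:mf} studies mean-field profiles. The four tools of the construction are in Section \ref{sec:tools} and the induction is in Section \ref{sec:proof}. Two technical proofs are given in the appendices.

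\subsubsection*{General notation}
Points of $\Z^2$ are written $(t,z)$, with $t$ horizontal. We set $\sgn x=1$ for $x\geq0$ and $\sgn x=-1$ for $x<0$. The $\ell^p$ norms are $\|\cdot\|_p$, and $*$ is convolution. For $h:\Z\to\R$ of bounded variation,
\[
\TV(h)=\sum_x|h(x+1)-h(x)|,\qquad \|h\|_{BV}=\TV(h)+|h(-\infty)|+|h(+\infty)| .
\]
The norm $\|\cdot\|_{BV}$ dominates $\|\cdot\|_\infty$ and does not increase under multiplication by the indicator of an interval.

\section{Standing assumptions and examples}\label{sec:as}

An \emph{interaction} on $\Z^d$, $d\in\{1,2\}$, is a function $J$ with
\begin{equation}\label{AJ}\tag{$\mathrm{A}_J$}
J\geq0,\qquad J(-x)=J(x),\qquad J(0)=0,\qquad \|J\|_1<+\infty .
\end{equation}
Given a finite set $\Lambda$, couplings $J_{xy}\geq0$ (usually $J(x-y)$) and a field $b\in\R^\Lambda$, let
\[
Z(b)=\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\sum_{\{x,y\}\subseteq\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}b(x)\sigma_x\Big),
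\]
and let $\av{\cdot}_b$ be the corresponding \emph{Ising measure}. A boundary condition $\omega$ adds $\sum_{y\notin\Lambda}J(x-y)\omega_y$ to the field. For $\omega\equiv1$ this term is denoted by $\partial_\Lambda(x)$. A \emph{Gibbs measure} for $J$ is a probability on $\{\pm1\}^{\Z^d}$ whose conditional law on each finite $\Lambda$, given the other spins, is the Ising measure with that boundary condition and no further field.

\medskip

Fix Schwartz functions $\psi,\chi$ on $\R$ such that $\psi\geq0$, $\int\psi=1$, $\hat\psi=0$ outside $[-1,1]$, $\hat\chi=1$ on $[-1,1]$, and $\hat\chi=0$ outside $[-2,2]$. For $L\geq1$ and $x\in\Z$ put $\psi_L(x)=\psi(x/L)/L$ and $\chi_L(x)=\chi(x/L)/L$. By Poisson summation, $\psi_L$ is a probability on $\Z$ and $\chi_L*\psi_L=\psi_L$. Fix $C_0\geq1$ such that for all $L\geq1$
\begin{equation}\label{eq:kernels}
\|\chi_L\|_1\leq C_0,\qquad \TV(\chi_L)\leq C_0/L,\qquad \sum_x|x|\psi_L(x)\leq C_0L .
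\end{equation}
In particular $\|\psi_L*h-h\|_1\leq C_0L\TV(h)$. Fix also $\alpha\in(1,2)$ and set
\[
\delta=\frac1{40C_0},\qquad \beta_0=\Big(\frac{4}{\delta\,(2^{1-\alpha/2}-1)}\Big)^2 .
\]
For $0<\eps\leq1$, let $f(\eps)$ be the smallest power of $2$ that is at least $64/(\delta^2\eps)$, and let $L(\eps)=20C_0f(\eps)$. Our second assumption is
\begin{equation}\label{AD}\tag{$\mathrm{A}_{\mathrm D}$}
J(r)\geq\beta_0|r|^{-\alpha}\quad\text{for all }r\in\Z\setminus\{0\},
\end{equation}
where $J(r)$ stands for $J(r,0)$ if $d=2$.

\begin{example}
\begin{enumerate}[{\rm (a)}]
\item The Dyson coupling $\beta|r|^{-\alpha}$ satisfies \eqref{AJ} and \eqref{AD} when $\beta\geq\beta_0$.
\item For an integer $R\geq2$ let $C_R(z)=(R-|z|)_+/R^2$ for $z\neq0$ and $C_R(0)=0$. The \emph{comb} $C_{R,n}$ is the interaction supported on $n\Z$ with $C_{R,n}(nz)=C_R(z)$. It satisfies
\[
\|C_{R,n}\|_1=1-1/R,\qquad \|C_{R,n}\|_\infty\leq1/R,\qquad \|C_{R,n}\|_2\leq R^{-1/2}.
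\]
\end{enumerate}
\end{example}

\section{Non-periodic Gibbs states on $\Z$}\label{sec:main}

\subsection{Reminders on ferromagnets}

We use the FKG inequality, and the GKS inequalities: in nonnegative fields, correlations are nonnegative and nondecreasing in the couplings and the fields (cf. e.g. \cite{FV17}). We also use the following two facts.

\medskip

\noindent\emph{Domination} (by Holley's criterion \cite{Hol74}). Consider Ising measures on the same set, the first with couplings $J+B$ and field $b'$, the second with couplings $J$ and field $b$, where $B\geq0$. If $b'(x)+\sum_yB_{xy}\leq b(x)$ for all $x$, the first is stochastically dominated by the second. If $b'(x)-\sum_yB_{xy}\geq b(x)$ for all $x$, the reverse holds.

\medskip

\noindent\emph{Duplication.} Let $\sigma,\sigma'$ be independent, with the same couplings $J$ and with fields $b,b'$. Given $S=\{x:\sigma_x\neq\sigma_x'\}$, the configuration $\xi=\sigma|_S$ follows the Ising measure on $S$ with couplings $2J$ and field $b-b'$.

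\medskip

The next result is needed only for Corollary \ref{cor:main}.

\begin{theorem}[Thm. 1 in \cite{Rao20}, on $\Z$]\label{thm:raoufi}
If $J$ satisfies \eqref{AJ} on $\Z$ and $J(1)>0$, then every translation invariant Gibbs measure is a convex combination of the plus and minus states $\mu^\pm$.
\end{theorem}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $J$ satisfy \eqref{AJ} and \eqref{AD} on $\Z$, and let $\eta>0$. There is an interaction $J_*\geq J$ with $\|J_*-J\|_1<\eta$ which has a Gibbs measure $\mu$ such that
\[
\mu(\sigma_x)\geq\tfrac9{10}\quad\text{and}\quad\mu(\sigma_y)\leq-\tfrac9{10}\qquad\text{for some }x,y\in\Z .
\]
In particular, $\mu$ is not translation invariant.
\end{theorem}

\begin{corollary}\label{cor:main}
The interaction $J_*$ has an extremal Gibbs measure whose translates are pairwise distinct.
\end{corollary}

\begin{proof}
Mixtures of $\mu^\pm$ are translation invariant, so by extremal decomposition of $\mu$ there is an extremal Gibbs measure $\nu\notin\{\mu^+,\mu^-\}$. If $\nu$ were periodic, its average over a period would be a translation invariant Gibbs measure having $\nu$ as an extremal component. This contradicts Theorem \ref{thm:raoufi}, since the decomposition is unique.
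\end{proof}

\begin{remark}
\begin{enumerate}[{\rm (a)}]
\item All couplings $J_*(r)$, $r\neq0$, are positive, so the chain does not split into sublattices.
\item The perturbation $J_*-J$ is a convergent sum of combs. It is built for one temperature, and we make no claim about $\lambda J_*$ for $\lambda\neq1$.
\end{enumerate}
\end{remark}

\subsection{Idea of the construction}

A comb of weight $\eps$ couples a window $V$ to many distant copies of $V$. If a field $g$ acts on the copies, they settle into a mean-field profile $U[g]$, and $V$ feels the field $\eps U[g]$. The field $\eps U[g]$ on $V$ has then been traded for the field $g$ on the copies, and $g$ can be far smaller than $\eps$.

The new field must be traded in turn, by writing it as a sum of step-shaped profiles. It is repeated in many copies, so using one step at a time would need too much weight. The key point (Lemma \ref{lem:flat}) is that the added couplings support steps which are aligned across all the copies and are held by a field of arbitrarily small total variation. The weights are then summable, and the external field disappears in the limit.

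\section{Mean-field profiles}\label{sec:mf}

\subsection{Definition and comparison}

Let $\eps>0$. We call $u\in\R^\Lambda$ \emph{optimal} for $(\Lambda,J,\eps,b)$ if it maximizes
\[
\Phi_{\eps,b}(u)=\log Z(b+\eps u)-\tfrac\eps2\|u\|_2^2 .
\]
Optimal profiles exist, and $-u$ is then optimal for $-b$. The first and second order conditions give
\begin{equation}\label{eq:stab}
u(x)=\av{\sigma_x}_{b+\eps u},\qquad \Var_{b+\eps u}\Big(\sum_xa_x\sigma_x\Big)\leq\frac{\|a\|_2^2}{\eps}\quad\forall a\in\R^\Lambda .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\Lambda\subseteq\Lambda'$ be finite, let $u$ be optimal for $(\Lambda,J,\eps,b)$ and $u'$ for $(\Lambda',J',\eps,b')$. Assume that for $x\in\Lambda$ and $y\in\Lambda'$
\[
J'_{xy}=J_{xy}\one_{y\in\Lambda}+B_{xy}+A_{xy}\one_{y\notin\Lambda},\qquad A,B\geq0 .
\]
Write $B(x)=\sum_yB_{xy}$ and $Au'(x)=\sum_{y\notin\Lambda}A_{xy}u'(y)$. For $\tau>0$ there is $a>0$, depending only on $(\Lambda,J,\eps,b,\tau)$, such that if $\sum_yA_{xy}^2\leq a^2$ for all $x\in\Lambda$, then on $\Lambda$
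\[
b'+Au'+B\leq b-\tau\ \Rightarrow\ u'\leq u,\qquad b'+Au'-B\geq b+\tau\ \Rightarrow\ u'\geq u .
\]
\end{lemma}

\begin{proof}
By spin flip it suffices to prove the first implication. Let $\zeta=(u'-u)_+\one_\Lambda$, and for $s\in[0,1]$ let $u_s=u+s\zeta$ and $u'_s=u'-(1-s)\zeta$. On $\Lambda$ we have $u'_s\leq u_s$, with equality where $\zeta>0$. Let $m_s$ and $m'_s$ be the magnetizations of the two systems in the fields $b+\eps u_s$ and $b'+\eps u'_s$. Differentiating the two functionals along these segments and using the optimality of $u_0$ and $u'_1$,
\begin{equation}\label{eq:topkis}
\int_0^1\sum_{x\in\Lambda}\zeta(x)\big(m'_s(x)-m_s(x)\big)\,ds\geq0 .
\end{equation}
The event $E=\{A\sigma\leq Au'+\tau/2\text{ on }\Lambda\}$ depends only on spins outside $\Lambda$. By \eqref{eq:stab} and Chebyshev's inequality, its complement has probability at most $4|\Lambda|a^2/(\eps\tau^2)$ when $s=1$. For other $s$ this bound is multiplied by at most $e^{4\eps|\Lambda|}$. On $E$, the conditional law on $\Lambda$ is dominated by $\av\cdot_{b-\tau/2+\eps u_s}$. By FKG the magnetization of the latter is at most $m_s-c_0\tau/2$, where $c_0>0$ is a lower bound for the single spin variances. Thus $m'_s<m_s$ on $\Lambda$ if $a$ is small, and \eqref{eq:topkis} forces $\zeta=0$.
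\end{proof}

Let $J$ be an interaction and $g:\Z^d\to\R$ bounded. For $c>0$ let $u_{\Lambda,c}[g]$ be any optimal profile for $(\Lambda,J,\eps,g+c+\partial_\Lambda)$. By Lemma \ref{lem:comp}, $u_{\Lambda',c'}[g]\leq u_{\Lambda,c}[g]$ on $\Lambda$ whenever $\Lambda\subseteq\Lambda'$ and $c'<c$. Hence the decreasing limit
\[
U[g]=U_{J,\eps}[g]:=\lim_{\Lambda\uparrow\Z^d,\ c\downarrow0}u_{\Lambda,c}[g]
\]
exists and does not depend on the choices made.

\subsection{Locality}

A uniform shift of the field overcomes any distant boundary condition. The precise statement is proved in Appendix \ref{app:loc}.

\begin{lemma}\label{lem:bc}
Let $W$ be finite and $c,\theta>0$. For all large enough $\Lambda$, if $u^+$ is optimal for the field $g+\partial_\Lambda$ and $u^-$ for the field $g+c-\partial_\Lambda$, then $u^+\leq u^-+\theta$ on $W$.
\end{lemma}

\begin{lemma}\label{lem:prop}
\begin{enumerate}[{\rm (a)}]
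\item $U$ is nondecreasing in $g$ and commutes with translations, and $U[g+c]\downarrow U[g]$ as $c\downarrow0$.
\item $U[-g-c]\to-U[g]$ pointwise as $c\downarrow0$.
\item $U[b]>0>U[-b]$ for every constant $b>0$.
\item Let $d=2$. Assume that $J$ is supported on the two axes and that $J(0,z)$ is nonincreasing in $|z|\geq1$. If $g$ is even in $z$ and nonincreasing in $|z|$, then so is $U[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:comp} and the definition. For (b), spin flip together with Lemmas \ref{lem:comp} and \ref{lem:bc} gives
\begin{equation}\label{eq:flip}
-U[g+c]\leq U[-g-c]\leq-U[g].
\end{equation}

For (c) and (d), note that $u$ is optimal for a field $b$ exactly when $v=b+\eps u$ maximizes $\log Z(v)-\|v-b\|_2^2/(2\eps)$. If $b>0$ then $v\geq0$, because $Z(|v|)\geq Z(v)$. By GKS, $u\geq\tanh v\geq0$, so $u\geq\tanh b$. With \eqref{eq:flip} this gives (c).

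For (d), fix $k\geq0$ and let $x\mapsto\bar x$ be the reflection $z\mapsto2k+1-z$. Take $\Lambda$ invariant under it and $b=g+c+\partial_\Lambda$, so that $b(x)\geq b(\bar x)$ on $H=\{z\leq k\}$. Given the sums $\sigma_x+\sigma_{\bar x}$, the nonzero variables $(\sigma_x-\sigma_{\bar x})/2$, $x\in H$, form an Ising model with couplings $2(J(x-y)-J(x-\bar y))\geq0$ and fields $v(x)-v(\bar x)$. So exchanging $v(x)$ and $v(\bar x)$ wherever $v(x)<v(\bar x)$ does not decrease $Z(v)$, and it does not increase $\|v-b\|_2$. The new $v$ is again a maximizer, and by GKS its profile satisfies $u(x)\geq u(\bar x)$ on $H$. In the limit, $U[g](t,k)\geq U[g](t,k+1)$. Evenness holds by symmetry.
\end{proof}

For a homomorphism $\pi:\Z^d\to\Z^{d'}$, let $\pi_*J(y)=\sum_{\pi x=y}J(x)$ for $y\neq0$. Unless stated otherwise we take $\pi$ to be the identity.

\begin{lemma}[Locality]\label{lem:loc}
Fix $J,\eps,g$, a finite set $W$, and $c,\theta>0$. There are a finite $\Lambda\supseteq W$ and $a>0$ with the following property. Let $\pi$ be injective on $\Lambda$, let $A$ be an interaction with $\|A\|_2\leq a$, and let $w=U_{\pi_*J+A,\eps}[g']$ with $g'$ bounded. Then
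\begin{align*}
(g'+A*w)\circ\pi\leq g-c\text{ on }\Lambda&\quad\Rightarrow\quad w\circ\pi\leq U_{J,\eps}[g]+\theta\text{ on }W,\\
(g'+A*w)\circ\pi\geq g+c\text{ on }\Lambda&\quad\Rightarrow\quad w\circ\pi\geq U_{J,\eps}[g]-\theta\text{ on }W.
\end{align*}
Moreover, if $c$ is small enough given $(J,\eps,g,W,\theta)$, then $\Lambda$ and $a$ can be chosen so that
\begin{equation}\label{eq:two}
g+c\leq(g'+A*w)\circ\pi\leq g+3c\text{ on }\Lambda\ \Rightarrow\ |w\circ\pi-U_{J,\eps}[g]|\leq\theta\text{ on }W .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $U$ and Lemma \ref{lem:bc}, for $\Lambda$ large the optimal profiles for $g-c/2+\partial_\Lambda$ are at most $U[g]+\theta$ on $W$, and those for $g+c/2-\partial_\Lambda$ are at least $U[g]-\theta$ on $W$. Identify $\Lambda$ with $\pi(\Lambda)$ and compare these profiles with the approximants $u_{\Lambda_k,c_k}[g']\to w$ by Lemma \ref{lem:comp}. Put in $B$ the couplings of $\pi_*J$ in excess of $J\one_{\Lambda\times\Lambda}$, and the couplings of $A$ inside $\Lambda$. Then $B\leq\partial_\Lambda+a|\Lambda|^{1/2}$, and the hypothesis of Lemma \ref{lem:comp} holds with $\tau=c/4$ for $a$ small and $k$ large. For \eqref{eq:two}, apply the first implication to $g+4c$ and use Lemma \ref{lem:prop}(a).
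\end{proof}

\subsection{Profiles are sharp}

This is the only place where \eqref{AD} is used directly. It is essential that the length $f(\eps)$ depends neither on $J$ nor on $g$.

\begin{lemma}\label{lem:sharp}
Assume \eqref{AJ} and \eqref{AD}, and let $0<\eps,\eps'\leq1$ and $f=f(\eps)$.
\begin{enumerate}[{\rm (a)}]
\item The inequality $|U_{J,\eps}[g]|<1-\delta$ cannot hold on a horizontal interval of $f$ sites.
\item Let $d=2$ and $J(0,z)\geq\eps C_R(z)$, where $R$ is even and $R>2\eps f(1+1/\eps')$. Then $|U_{J,\eps'}[g]|<1-\delta$ cannot hold on a rectangle of $f$ columns and $R/2$ rows.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{A hierarchical bound.}
Let $I$ be an interval of $f$ sites and $S\subseteq I$ arbitrary. Couple $x,y\in S$ with strength $K_\ell=\beta_0\ell^{-\alpha}$, where $\ell$ is the length of the smallest dyadic block of $I$ containing both. For a dyadic block $B$, let $M_B$ be the total spin of this zero field model on $S\cap B$, and $q(B)=\E|M_B|$.

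If $B$ has length $\ell$ and halves $B_1,B_2$, its law is the product of their laws tilted by $\exp(K_\ell M_{B_1}M_{B_2})$. The moduli are tilted by the increasing function $\cosh(K_\ell|M_{B_1}||M_{B_2}|)$, so their means do not decrease. Given the moduli, with minimum $y$, the signs are opposite with probability at most $e^{-2K_\ell y^2}$. Since $2ye^{-2K_\ell y^2}\leq K_\ell^{-1/2}$, we get $q(B)\geq q(B_1)+q(B_2)-K_\ell^{-1/2}$. Summing over all blocks,
\begin{equation}\label{eq:hier}
q(I)\geq|S|-f\beta_0^{-1/2}\sum_{k\geq1}2^{-k(1-\alpha/2)}=|S|-\delta f/4 .
\end{equation}

\step{2}{Proof of (a).}
If the inequality holds on $I$, it holds there for a finite volume approximant $u$. Duplicate the Ising measure in \eqref{eq:stab}. The spins $\xi$ have zero field, and $\E|S\cap I|=\sum_I(1-u^2)/2\geq\delta f/2$. By \eqref{eq:hier}, $\E q(I)\geq\delta f/4$. By GKS we may lower the couplings to the hierarchical ones, so
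\[
\Var\Big(\sum_I\sigma_x\Big)=2\,\E\Big(\sum_{S\cap I}\xi_x\Big)^2\geq\frac{\delta^2f^2}8>\frac f\eps .
\]
This contradicts \eqref{eq:stab}.

\step{3}{Proof of (b).}
Let $N=R/2$ and duplicate as before. Given $S$, set $\xi=0$ off $S$. By GKS we may keep only the hierarchical couplings in each of the $N$ rows, and the vertical term
\[
H=\frac\eps{2N}\sum_t\sum_{z<z'}\xi(t,z)\xi(t,z')
\]
inside the rectangle. Let $\nu$ be the product of the hierarchical measures, and let $M_z$, $q_z$ be the total spin and the value of $q$ in row $z$. Let $\tilde\nu$ have density $\prod_z(1+\one_{M_z>0}-\one_{M_z<0})\leq2^N$ with respect to $\nu$. Under $\tilde\nu$ the rows are independent and $M_z$ has mean $q_z$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\av H\geq\log\nu(e^H)\geq\tilde\nu(H)-N\log2\geq\frac\eps{4N}\Big(\frac{(\sum_zq_z)^2}f-Nf\Big)-N\log2 .
\]
All correlations are nonnegative, so $\av{(\sum\xi)^2}\geq(4N/\eps)\av H$. Averaging over $S$ and using $\E q_z\geq\delta f/4$, the variance of the total spin of the rectangle is at least
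\[
2N^2\Big(\frac{\delta^2f}{16}-\frac3\eps\Big)-2Nf\geq\frac{2N^2}\eps-2Nf>\frac{Nf}{\eps'} .
\]
This again contradicts \eqref{eq:stab}.
\end{proof}

\begin{definition}
An \emph{$f$-step} is a nondecreasing $\kappa:\Z\to[-1,1]$ such that $\kappa(x_0)\leq-1+\delta$ and $\kappa(x_0+f)\geq1-\delta$ for some $x_0$.
\end{definition}

\begin{remark}\label{rem:step}
Let $d=1$ and let $g$ be nondecreasing with $g(-\infty)<0<g(+\infty)$. By Lemmas \ref{lem:prop} and \ref{lem:loc}, $U[g]$ is nondecreasing, negative near $-\infty$ and positive near $+\infty$. Under \eqref{AD} it is an $f(\eps)$-step, by Lemma \ref{lem:sharp}(a).
\end{remark}

\section{Four tools}\label{sec:tools}

In the statements of this section, $J$ is an interaction on $\Z$ and $0<\eps\leq1$.

\subsection{Smooth fields are sums of steps}

\begin{lemma}\label{lem:deconv}
Let $\kappa$ be an $f(\eps)$-step, $h$ of bounded variation, $W$ finite and $\eps'>0$. There are signs $s_i$ and integers $a_i$, $1\leq i\leq M$, such that
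\[
M\eps'\leq\tfrac35\big(\TV(h)+|h(-\infty)+h(+\infty)|\big)
\]
and
\[
\Big|\psi_{L(\eps)}*h-\eps'\sum_is_i\kappa(\cdot-a_i)\Big|\leq8\eps'\quad\text{on }W .
\]
\end{lemma}

\begin{proof}
Write $f=f(\eps)$, $L=L(\eps)$ and $Dh=h(\cdot+1)-h$, and assume $x_0=0$. Then $k=D\kappa\geq0$ has mass at most $2$, of which at least $2-2\delta$ lies in $[0,f)$. By \eqref{eq:kernels}, $r=\chi_L-\chi_L*k/2$ satisfies $\|r\|_1\leq C_0f/L+2C_0\delta=1/10$. Let $y=\psi_L*Dh$ and
\[
\nu=\tfrac12\sum_{j\geq0}r^{*j}*y,\qquad\text{so that}\quad\|\nu\|_1\leq\tfrac59\TV(h).
\]
Since $\chi_L*y=y$, the series for $k*\nu$ telescopes to $y$. Hence $\psi_L*h=\nu*\kappa+d$ for a constant $d$. Taking limits at $\pm\infty$ gives $2|d|\leq|h(-\infty)+h(+\infty)|+\delta\|\nu\|_1$.

Replace the positive and negative parts $\nu^\pm$ by $\lfloor\|\nu^\pm\|_1/\eps'\rfloor$ atoms of mass $\eps'$ placed at quantiles. The distribution functions change by at most $\eps'$, so each $\nu^\pm*\kappa$ changes by at most $3\eps'$. On $W$, the constant $d$ is obtained within $2\eps'$ from $\lfloor|d|/(\eps'\kappa(+\infty))\rfloor$ steps placed far to the left. Finally $M\eps'\leq\|\nu\|_1+|d|/(1-\delta)$, which gives the bound since $\delta\leq1/40$.
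\end{proof}

\subsection{A comb turns a profile into a field}

The next lemma is a Kac limit, and it is proved in Appendix \ref{app:kac}.

\begin{lemma}\label{lem:run}
Let $g$ be bounded, $V$ finite and $\theta\in(0,1)$. For every small enough $\tau>0$ there are a finite interval $\Lambda\supseteq V$ and integers $K,R_0\geq1$ such that the following holds for $R\geq R_0$ and $n>\diam\Lambda$.

Consider an Ising measure on a finite set containing the blocks $\Lambda+nz$, $|z|\leq KR$, with any boundary condition, with interaction $J+\eps C_{R,n}+A$ where $\|A\|_1\leq\tau$, and with external field $h$. Assume that for all but at most $\tau R$ of these blocks
\[
|h(t+nz)-g(t)-10\tau|\leq\tau\quad\forall t\in\Lambda .
\]
Then $|C_{R,n}*\sigma-U_{J,\eps}[g]|\leq\theta$ on $V$, with probability at least $1-\theta$.
\end{lemma}

\subsection{Profiles survive the addition of diffuse couplings}

\begin{definition}
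A \emph{piece} is a pair $(\eps,g)$ with $0<\eps\leq1$ and $g=\psi_{L(\eps)}*\tilde g$, where $\|\tilde g\|_{BV}<\eps/10$. We call $\eps$ its \emph{weight} and $\|\tilde g\|_{BV}$ its \emph{size}. Its \emph{output} under $J$ is
\[
O_J(\eps,g)=\eps U_{J,\eps}[g]+g .
\]
\end{definition}

Translates of pieces are pieces. For small $c>0$, $(\eps,-g-c)$ is also a piece. By Lemma \ref{lem:prop}(b), its output is as close as we wish to $-O_J(\eps,g)$ on any given finite set. We call this operation a \emph{flip}.

\medskip

For an interaction $J'$ and $\eta>0$, let $p=p_{J',\eps,\eta}$ be the translate of $U_{J',\eps+\eta}[\eta\sgn]$ that satisfies $p(-1)<0\leq p(0)$. It exists and is nondecreasing by Remark \ref{rem:step}.

\begin{lemma}\label{lem:insert}
Let $(\eps,g)$ be a piece, $V$ finite and $\theta>0$. For every small enough $\eta>0$ there are $a>0$ and $N$ with the following property. For every interaction $A$ with $\|A\|_2\leq a$ there is a piece $(\eps,g')$ such that
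\begin{align*}
|O_{J+A}(\eps,g')-O_J(\eps,g)|&\leq\theta\quad\text{on }V,\\
|O_{J+A}(\eps,g')-\eps\,p_{J+A,\eps,\eta}|&\leq\theta\quad\text{outside a set of at most $N$ sites.}
\end{align*}
\end{lemma}

\begin{proof}
Choose $c\leq\theta/6$ so small that $\|\tilde g+2c\|_{BV}<\eps/10$ and that \eqref{eq:two} holds on $V$ with accuracy $\theta/2$, for some $\Lambda$ and $a$. We will decrease $a$ several times. Let $\eta\leq c/8$ satisfy $\|\tilde g+2c\|_{BV}+12\eta<\eps/10$. Write $p=U_{J+A,\eps+\eta}[\varphi]$, where $\varphi$ is a translate of $\eta\sgn$.

\step{1}{The field $A*p$ is small near the origin.}
Since $\TV(p)\leq2$, we have $|A*p(x)-A*p(0)|\leq2a|x|$. Suppose $A*p(0)>3\eta$. If $a$ is small, then $\varphi+A*p\geq\eta$ on the set that Lemma \ref{lem:loc} associates with the constant field $\eta/2$. By Lemma \ref{lem:prop}(c) this gives $p(-1)>0$, a contradiction. In the same way $A*p(0)<-3\eta$ would give $p(0)<0$. Hence $|A*p(x)|\leq3\eta+2a|x|$.

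\step{2}{The new field.}
The function $G=\varphi+\eta p$ is nondecreasing and $|G|\leq2\eta$. Let $\tilde g'=\tilde g+2c$ on $[-\rho,\rho]$ and $\tilde g'=G$ elsewhere, and let $g'=\psi_{L(\eps)}*\tilde g'$. Then $(\eps,g')$ is a piece. Fix $\rho$, independently of $A$, so large that $|g'-g-2c|\leq c/2$ on $\Lambda$. The difference $e=g'-G$ satisfies
\[
\|e\|_1\leq N_1:=4\eta C_0L(\eps)+2\rho+1 .
\]

\step{3}{The profile $w=U_{J+A,\eps}[g']$ is close to $p$ in $\ell^2$.}
Let $p_k\downarrow p$ be approximants, optimal for $(\Lambda_k,J+A,\eps+\eta,b_k)$ with $b_k=\varphi+c_k+\partial_{\Lambda_k}$. For any $v$,
\[
\Phi_{\eps,b_k+\eta p_k}(v)=\Phi_{\eps+\eta,b_k}\Big(\frac{\eps v+\eta p_k}{\eps+\eta}\Big)+\frac\eta2\|p_k\|_2^2-\frac{\eps\eta}{2(\eps+\eta)}\|v-p_k\|_2^2 .
\]
The first term on the right is maximal at $v=p_k$. Adding $e$ to the field changes $\Phi$ by at most $\|e\|_1$. So if $w_k$ is optimal for $(\Lambda_k,J+A,\eps,b_k+\eta p_k+e)$, then
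\[
\|w_k-p_k\|_2^2\leq N_2:=4(\eps+\eta)N_1/(\eps\eta).
\]
The field of $w_k$ equals $g'+c_k+\partial_{\Lambda_k}+\eta(p_k-p)$. By Lemma \ref{lem:comp}, $w_k\geq u_{\Lambda_k,c_k/2}[g']$, and $w_k\leq u_{\Lambda_0,c_0}[g']$ for any fixed $\Lambda_0,c_0$ and large $k$. Thus $w_k\to w$, and $\|w-p\|_2^2\leq N_2$.

\step{4}{Conclusion.}
On $\Lambda$ we have $|A*w(x)|\leq3\eta+2a|x|+aN_2^{1/2}\leq c/2$ if $a$ is small. So \eqref{eq:two} gives $|w-U_{J,\eps}[g]|\leq\theta/2$ on $V$, which proves the first claim. The second follows from $|O_{J+A}(\eps,g')-\eps p|\leq|w-p|+|e|+2\eta$, because $N_1$ and $N_2$ do not depend on $A$.
\end{proof}

\subsection{Aligned steps cost almost nothing}

We now produce one step per block, all at the same position, from a piece whose size is small regardless of the number of blocks. The steps are found at the tip of a wide stripe of plus phase. A second, much longer comb prevents the tip from being pointed.

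\begin{lemma}\label{lem:flat}
Assume \eqref{AD}. Let $0<\eps',\tau\leq1$ and $\gamma>0$, and let $R$ be even with $R>2\eps f(\eps)(1+1/\eps')$. There is an $f(\eps)$-step $\kappa$ with the following property. For every finite $T\subseteq\Z$, $K\geq1$ and $\theta>0$ there are arbitrarily large $R'$ such that, for all large $n$, some piece $(\eps',g)$ of size less than $\gamma$ satisfies
\[
|U_{J',\eps'}[g](t+nz)-\kappa(t)|\leq\theta\qquad\forall t\in T,\ |z|\leq KR,
\]
where $J'=J+\eps C_{R,n}+\tau C_{R',n}$.
\end{lemma}

\begin{proof}
Let $\gamma_0=\min(\gamma,\eps'/10,\tau)/20$. In Steps 1--3 we work on $\Z^2$, with $U=U_{\mathbb J,\eps'}$ and
\[
\mathbb J(t,z)=J(t)\one_{z=0}+\big(\eps C_R(z)+\tau C_{R'}(z)\big)\one_{t=0}.
\]

\step{1}{A stripe at its threshold.}
Fix $R'$. By Lemmas \ref{lem:prop}(c) and \ref{lem:loc} there is $s$ such that $U[G](0,0)>0$ whenever $G\geq\gamma_0$ on $\{|z|\leq s\}$. For $c\in(-\gamma_0,0)$ let
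\[
G_{\lambda,c}=c+\lambda\one_{|z|\leq s},\qquad \lambda(c)=\inf\{\lambda:U[G_{\lambda,c}](0,0)\geq0\}\in[-c,2\gamma_0].
\]
The function $\lambda(\cdot)$ is monotone. Fix a continuity point $c$, and put $\lambda=\lambda(c)$ and $\eta=\min(-c,\gamma_0/(2s+1))$. Define
\[
G(t,z)=c+\big(\lambda+\eta\,(\psi_{L(\eps')}*\sgn)(t)\big)\one_{|z|\leq s}.
\]
Then $|G|\leq4\gamma_0$. By Lemma \ref{lem:prop}, $U[G]$ is nondecreasing in $t$, even in $z$ and nonincreasing in $|z|$.

We have $U[G_{\lambda-\eta,c}](0,0)<0$, so Lemmas \ref{lem:prop}(a) and \ref{lem:loc} give $U[G](t,0)<0$ for $t$ near $-\infty$. By the choice of $c$, $U[G_{\lambda+\eta,c-c'}](0,0)\geq0$ for small $c'>0$. This profile does not depend on $t$, so its value is at least $1-\delta$ by Lemma \ref{lem:sharp}(a). Lemma \ref{lem:loc} then gives $U[G](t,0)>0$ for $t$ near $+\infty$. Let $w_{R'}$ be the horizontal translate of $U[G]$ such that
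\[
w_{R'}(0,0)\geq0\qquad\text{and}\qquad w_{R'}(t,z)<0\quad\forall t<0,\ \forall z .
\]

\step{2}{Definition of $\kappa$.}
Along a subsequence $R'\to\infty$, $w_{R'}$ converges pointwise to some $w$. Let $\kappa(t)=\lim_{z\to+\infty}w(t,z)$. It is nondecreasing, and $\kappa(t)\leq0$ for $t<0$. By Lemma \ref{lem:sharp}(b), $|\kappa|<1-\delta$ cannot hold on $f(\eps)$ consecutive sites. Therefore either $\kappa$ is an $f(\eps)$-step, or $\kappa\leq-1+\delta$ everywhere.

\step{3}{The second case is impossible.}
Write $\mathbb J=\mathbb J_0+A$ with $A=\tau C_{R'}(z)\one_{t=0}$. Apply Lemma \ref{lem:loc} to $\mathbb J_0$, the constant field $-\tau/8$, the margin $\tau/8$ and $W=\{(0,0)\}$, with accuracy less than $|U_{\mathbb J_0,\eps'}[-\tau/8]|$. The resulting $\Lambda$ and $a$ do not depend on $R'$.

Suppose $\kappa\leq-1+\delta$. By monotonicity in $|z|$, there is $z_1$ such that for large $R'$ in the subsequence, $w_{R'}(t,z)\leq-3/4$ for all $|z|\geq z_1$ and all $t$ occurring in $\Lambda$. The rows $|z|<z_1$ have vanishing weight under $C_{R'}$, so $A*w_{R'}\leq-\tau/2$ on $\Lambda$ for large $R'$. Since $4\gamma_0-\tau/2\leq-\tau/4$, Lemma \ref{lem:loc} gives $w_{R'}(0,0)<0$. This is a contradiction.

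\step{4}{Return to $\Z$.}
Choose first $z_0$ and then $R'$ so large that $|w_{R'}(t,z_0+z)-\kappa(t)|\leq\theta/2$ for $t\in T$ and $|z|\leq KR$. The map $\pi(t,z)=t+nz$ satisfies $\pi_*\mathbb J=J'$, and it is injective on any given finite set for large $n$. For $-n/2\leq t<n/2$ and $z\in\Z$ let
\[
\tilde g(t+nz)=c+2c'+(\lambda+\eta\sgn t)\one_{|z|\leq s},
\]
with $c'\in(0,\gamma_0)$ small. Then
\[
\|\tilde g\|_{BV}\leq2\gamma_0+4c'+2\lambda+4\eta(2s+1)<20\gamma_0 .
\]
As $n\to\infty$, $(\psi_{L(\eps')}*\tilde g)\circ\pi\to G+2c'$ pointwise. By \eqref{eq:two} with $A=0$, a translate of the piece $(\eps',\psi_{L(\eps')}*\tilde g)$ has the required property.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The induction step}

A \emph{queue} is a nonempty finite list of pieces, split into consecutive \emph{batches}. The pieces of a batch have the same weight, and every batch except possibly the first has an even number of pieces. The output of a queue is the sum of the outputs of its pieces.

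\begin{proposition}\label{prop:step}
Let $J$ satisfy \eqref{AJ} and \eqref{AD} on $\Z$, let $V$ be a finite interval and $\theta\in(0,1)$. Let $\mathcal Q$ be a queue with output $h$ under $J$ and first piece $(\eps,g)$, and put $Q=U_{J,\eps}[g]$. Let $\iota=1$ if the first batch has an even number of pieces, and $\iota=0$ otherwise.

There are $0<\tau\leq\min(\theta,\eps)$, integers $R,R'\geq2$ and $n>\diam V$, a finite interval $V'\supseteq V+n\{-R,\dots,R\}$, and a queue $\mathcal Q'$ with output $h'$ under $J'=J+\eps C_{R,n}+\tau C_{R',n}$, such that:
\begin{enumerate}[{\rm (i)}]
\item $\mathcal Q'$ is obtained from $\mathcal Q$ by deleting the first piece, changing the fields of the others, and appending one batch of even cardinality and total weight at most $(6\iota+1)\eps/5$;
\item $|h'+\eps Q-h|\leq11\theta$ on $V$;
\item under any Ising measure on $V'$ with interaction $J'$, any boundary condition, and an external field within $\tau/2$ of $h'$, we have $|C_{R,n}*\sigma-Q|\leq\theta$ on $V$ with probability at least $1-\theta$.
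\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Constants fixed before $R$.}
Apply Lemma \ref{lem:run} to $(J,\eps,g,V,\theta)$ with $\tau\leq\min(\theta,\eps/300)$, and obtain $\Lambda,K,R_0$. Put
\[
\eps'=\tau/50,\qquad M_0=2\eps/\eps',\qquad \gamma=\eps'/(10M_0).
\]
All new pieces will have weight $\eps'$ and size less than $\gamma$, and there will be at most $M_0$ of them. Their fields therefore add up to at most $\eps'/10$.

Call the pieces of $\mathcal Q$ other than the first the \emph{old} pieces. Mark half of the old pieces of each batch with a minus sign, rounding down, and flip the marked ones. Apply Lemma \ref{lem:insert} on $V$ to all old pieces, with a common $\eta$. We take the accuracies in this lemma and in all flips of old pieces so small that they add up to at most $\eps'$. This gives a common $a>0$ and a bound $N$ on the total number of exceptional sites.

Next choose $\rho$ so large that, for every nondecreasing $p:\Z\to[-1,1]$, the function
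\[
h_p=\psi_{L(\eps')}*\big(-\eps p\one_{|x|>\rho}\big)
\]
satisfies $|h_p|\leq\eps'$ on $V$. Since $\|h_p+\eps p\|_1\leq2C_0L(\eps')+2\rho+1$, we have $|h_p+\eps p|\leq\eps'$ outside a set of at most $N'$ sites, with $N'$ independent of $p$.

Finally choose an even $R\geq R_0$ with
\[
R>2\eps f(\eps)(1+1/\eps'),\qquad 2R^{-1/2}\leq a,\qquad N+N'\leq\tau R .
\]

\step{2}{New pieces that supply the field $g$ in every block.}
Let $\kappa$ be the $f(\eps)$-step of Lemma \ref{lem:flat}. Apply Lemma \ref{lem:deconv} to $\kappa$, the function $\tilde g+10\tau$ and the set $\Lambda$. Since $\|\tilde g+10\tau\|_{BV}\leq\eps/6$, we get signs $s_i$ and integers $a_i$, $i\leq M$, with $M\eps'\leq\eps/10$.

Apply Lemma \ref{lem:flat} with $T=\bigcup_i(\Lambda-a_i)$ and a very small accuracy. This fixes $R'\geq R$, $n>\diam\Lambda$ and hence $J'$. Let $V'$ be the smallest interval containing the blocks $\Lambda+nz$, $|z|\leq KR$. Translate the piece of Lemma \ref{lem:flat} by each $a_i$, and flip it if $s_i=-1$. The total output $h_1$ of these pieces satisfies
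\[
|h_1(t+nz)-g(t)-10\tau|\leq9\eps'\qquad\forall t\in\Lambda,\ |z|\leq KR .
\]

\step{3}{The old pieces.}
We have $\|J'-J\|_2\leq a$. Replace each old piece by the one given by Lemma \ref{lem:insert} with $A=J'-J$, and flip the marked ones back, accurately on $V'$. Within a batch the function $p$ of that lemma is the same for all pieces, so marked and unmarked pieces cancel in pairs. One piece is left over exactly when $\iota=1$, and it has weight $\eps$. With $p=p_{J',\eps,\eta}$, the total output $h_2$ of the old pieces under $J'$ satisfies
\begin{align*}
|h_2-(h-\eps Q-g)|&\leq\eps'\quad\text{on }V,\\
|h_2-\iota\eps p|&\leq\eps'\quad\text{on $V'$, outside a set of at most $N$ sites.}
\end{align*}

\step{4}{New pieces that cancel the leftover.}
Suppose $\iota=1$. Since $p(-1)<0\leq p(0)$, the function $\tilde h=-\eps p\one_{|x|>\rho}$ is monotone, and
\[
\TV(\tilde h)+|\tilde h(-\infty)+\tilde h(+\infty)|=2\max|\tilde h(\pm\infty)|\leq2\eps .
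\]
By Remark \ref{rem:step}, the profile $U_{J',\eps'}[\frac\gamma5\psi_{L(\eps')}*\sgn]$ is an $f(\eps')$-step, and it comes from a piece of size less than $\gamma$. Lemma \ref{lem:deconv} provides translates and flips of this piece, of total weight at most $6\eps/5$, whose total output $h_3$ satisfies $|h_3-h_p|\leq9\eps'$ on $V'$. If $\iota=0$ we add nothing, and $h_3=0$.

\step{5}{Conclusion.}
The new batch consists of the pieces of Steps 2 and 4, together with one or two pieces $(\eps',0)$ that make its cardinality even. This gives (i), and $|h'-h_1-h_2-h_3|\leq2\eps'$. The errors above add up to $22\eps'\leq\tau/2$. On $V$ we obtain
\[
|h'-(h-\eps Q-g)-(g+10\tau)|\leq\tau/2,
\]
which gives (ii). In every block that contains none of the $N+N'$ exceptional sites, $|h'(t+nz)-g(t)-10\tau|\leq\tau/2$. So (iii) follows from Lemma \ref{lem:run} with $A=\tau C_{R',n}$.
\end{proof}

\subsection{Passage to the limit}

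\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{1}{The construction.}
Let $0<\eps_0<\min(1,\eta/20)$ and $J_0=J$. Let $\mathcal Q_0$ consist of two copies of the piece $(\eps_0,\frac{\eps_0}{50}\psi_{L(\eps_0)}*\sgn)$, and let $h_0$ be its output. By Remark \ref{rem:step}, the profile $Q_1$ of this piece satisfies $Q_1(x_-)\leq-1+\delta$ and $Q_1(x_+)\geq1-\delta$ for some $x_\pm$. Let $V_0$ be an interval containing $x_\pm$.

For $j\geq1$ apply Proposition \ref{prop:step} to $(J_{j-1},V_{j-1},\mathcal Q_{j-1})$ with
\[
\theta_j=2^{-j}\min\{1/100,\ \tau_1/26,\dots,\tau_{j-1}/26\}.
\]
Let $\eps_j,Q_j$ be the weight and profile of the deleted piece, and let $\tau_j,R_j,n_j,V_j,\mathcal Q_j,h_j,J_j$ be the resulting objects. Put $A_j=J_j-J_{j-1}$. Note that $V_j\uparrow\Z$.

\step{2}{The weights are summable.}
Every piece is eventually deleted, and every batch is created with even cardinality. While a batch of total weight $m$ is being deleted, $\iota=1$ in exactly half of the steps. By (i), the batches appended during that time have total weight at most $(\frac35+\frac15)m$. Summing over generations,
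\[
\sum_{j\geq1}\eps_j\leq2\eps_0\sum_{k\geq0}(4/5)^k=10\eps_0 .
\]
Hence $J_k$ converges in $\ell^1$ to an interaction $J_*\geq J$ with $\|J_*-J\|_1\leq20\eps_0<\eta$. Moreover $\|h_k\|_\infty\leq2\sum_{j>k}\eps_j\to0$.

\step{3}{Propagation from the boundary to the center.}
Let $\mu_k$ be the Ising measure on $V_k$ with interaction $J_k$, external field $h_k$ and plus boundary condition. For $i\leq k$ let
\[
E_i=\{|C_{R_i,n_i}*\sigma-Q_i|\leq\theta_i\text{ on }V_{i-1}\}.
\]
Since $n_i>\diam V_{i-1}$, the event $E_i$ and the function $A_i*\sigma$ on $V_{i-1}$ depend only on spins outside $V_{i-1}$. On $E_i$ we have $|A_i*\sigma-\eps_iQ_i|\leq2\theta_i$ on $V_{i-1}$, and so by (ii)
\[
|h_i+A_i*\sigma-h_{i-1}|\leq13\theta_i\quad\text{on }V_{i-1}.
\]
Fix $j\leq k$ and condition on the spins outside $V_j$. The conditional law is an Ising measure on $V_j$ with interaction $J_j$, some boundary condition, and external field $h_k+\sum_{j<i\leq k}A_i*\sigma$. On $E_{j+1}\cap\dots\cap E_k$ this field is within $13\sum_{i>j}\theta_i\leq\tau_j/2$ of $h_j$. By (iii),
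\[
\mu_k(E_j^c\cap E_{j+1}\cap\dots\cap E_k)\leq\theta_j .
\]
Summing over $j$ gives $\mu_k(E_1)\geq99/100$.

\step{4}{Conclusion.}
Let $\mu$ be a weak limit point of $(\mu_k)$. By Step 2, the conditional probabilities of $\mu_k$ on any finite set converge uniformly to those of $J_*$ with no field. So $\mu$ is a Gibbs measure for $J_*$. The event $E_1$ is local, hence $\mu(E_1)\geq99/100$. Since $\delta\leq1/40$ and $\theta_1\leq1/200$,
\[
\mu\big(C_{R_1,n_1}*\sigma(x_+)\big)\geq\tfrac9{10},\qquad\mu\big(C_{R_1,n_1}*\sigma(x_-)\big)\leq-\tfrac9{10}.
\]
The comb is nonnegative with mass less than $1$, so the required sites exist.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:bc}}\label{app:loc}

\step{1}{Replicas.}
Consider the Ising model on $\Lambda\times\{1,\dots,N\}$ with couplings $J$ and field $b$ in each copy of $\Lambda$, and coupling $\eps/N$ between any two copies of the same site. By the Gaussian transform, its magnetization at a copy of $x$ is
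\[
\int\av{\sigma_x}_{b+\eps u}\,e^{N\Phi_{\eps,b}(u)}\,du\Big/\int e^{N\Phi_{\eps,b}(u)}\,du .
\]
Its limit points as $N\to\infty$ lie between the smallest and the largest value at $x$ of the optimal profiles. By Lemma \ref{lem:comp}, it suffices to show that the magnetization for $b=g+c/4+\partial_\Lambda$ exceeds the one for $b=g+3c/4-\partial_\Lambda$ by at most $\theta$ on $W$, uniformly in $N$.

Choose $r$ such that the couplings of range more than $r$ have total mass at most $c/8$. By domination we may delete them and use instead the fields $g+3c/8+\partial^r_\Lambda$ and $g+5c/8-\partial^r_\Lambda$, where $\partial_\Lambda^r$ is the boundary field of the truncated interaction.

\step{2}{Clusters.}
Duplicate these two systems. Given $S$, the spins $\xi$ have the field $2\partial^r_\Lambda-c/4$. Represent $2\partial_\Lambda^r$ as a coupling to a ghost spin equal to $+1$, and use the Edwards--Sokal coupling \cite{ES88}. A cluster that does not contain the ghost is positive with probability at most $1/2$. So the difference of the two magnetizations at $x$ is at most $2P(x)$, where $P(x)$ is the probability that a given copy of $x$ lies in $S$ and is connected to the ghost.

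\step{3}{A growth inequality.}
Let $B_k=x+[-kr,kr]^d$ and assume $B_{k+1}\subseteq\Lambda$. Condition on $S$ and on the set $X$ of vertices joined to the ghost by open paths that avoid the copies of $B_k$. What remains is the Edwards--Sokal measure on $S\setminus X$ with field $-c/4$. Its ghost couplings come from the edges between $X$ and the copies of $B_k$, and their sum $\Gamma$ is at most $2\|J\|_1$ times the number of vertices of $X$ over $B_{k+1}\setminus B_k$.

Let $\mathcal C$ be the ghost cluster of this model, and let $Z^\pm$ be its partition function with ghost spin $\pm1$. In the cluster expansion, reversing the ghost replaces the factor $e^{-c|\mathcal C|/4}$ by $e^{c|\mathcal C|/4}$. Hence
\[
\E\,e^{c|\mathcal C|/2}=Z^-/Z^+\leq e^{2\Gamma},
\]
and $\E|\mathcal C|\leq4\Gamma/c$ by Jensen's inequality. Averaging and dividing by $N$,
\[
\sum_{y\in B_k}P(y)\leq\frac{8\|J\|_1}c\sum_{y\in B_{k+1}\setminus B_k}P(y).
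\]
By iteration, $P(x)\leq(1+c/(8\|J\|_1))^{-k}|B_k|$, which tends to $0$ as $k\to\infty$. \qed

\section{Proof of Lemma \ref{lem:run}}\label{app:kac}

Let $Q=U_{J,\eps}[g]$. By Lemmas \ref{lem:bc} and \ref{lem:prop}(a), for small $\tau\leq\theta/8$ and then large $\Lambda$, the optimal profiles for $b=g+15\tau+\partial_\Lambda$ are at most $Q+\theta/4$ on $V$, and those for $g+5\tau-\partial_\Lambda$ are at least $Q-\theta/4$ on $V$. We prove that the upper bound of the lemma fails with probability at most $\theta/2$. The lower bound is symmetric.

\step{1}{Reduction to identical blocks.}
For an interval $I\subseteq\Z$, let $\nu_I$ be the Ising measure on $\Lambda\times I$ with couplings $J$ and field $b$ in each row, couplings $\eps C_R$ in each column, and plus spins in the rows outside $I$. Let $\nu=\nu_{[-KR,KR]}$ and identify $t+nz$ with $(t,z)$.

Condition both measures on the exceptional rows, and condition the given measure also on the spins outside the blocks. Through $\eps C_R$, the exceptional rows exert a field of modulus at most $\tau$. By domination, the remaining spins under the given measure lie below those under $\nu$. The exceptional rows change $X(t)=\sum_zC_R(z)\sigma(t,z)$ by at most $2\tau\leq\theta/4$. So it suffices to prove that $\nu(\max_V(X-Q)>3\theta/4)\leq\theta/2$.

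Put
\[
Y_z=\frac1R\sum_{k=0}^{R-1}\sigma(\cdot,z+k),\qquad F(y)=\max_{t\in V}\big(y(t)-Q(t)-\theta/2\big)_+ .
\]
Up to $1/R$, $X$ is the average of $Y_z$ over $-R<z\leq0$. By Markov's inequality it suffices, for $R\geq8/\theta$, to show $\nu(F(Y_z))\leq\theta^2/16$ for these $z$. The function $F$ is increasing, and $\nu$ is dominated on $\Lambda\times I$ by $\nu_I$ when $I\subseteq[-KR,KR]$. By translation, it is enough to obtain this bound under $\nu_I$ for \emph{one} $z$ with $[z,z+R)\subseteq I$, where $I$ has length $N=(K-1)R$.

\step{2}{An average bound.}
Let $\E$ refer to independent rows of law $\av\cdot_b$, let $\mathcal I$ be their Cram\'er rate function, and let $\phi(y)=\eps\|y\|_2^2/2$. Below, sums run over the $z$ with $[z,z+R)\subseteq I$, and constants do not depend on $K$ or $R$. The measure $\nu_I$ has density proportional to $\exp(\sum_z\phi(Y_z)+O(R))$.

Let $m=\max(\phi-\mathcal I)$. Since $\phi(y)=\max_u(\eps u\cdot y-\phi(u))$, Legendre duality shows that the maximizers of $\phi-\mathcal I$ are the optimal profiles for $b$. The function $F$ vanishes near them, so $\max(\phi+\lambda F-\mathcal I)=m$ for some $\lambda>0$.

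The $Y_z$ with $z$ in one residue class modulo $R$ are independent. H\"older's inequality over the $R$ classes, followed by the Cram\'er and Varadhan theorems (cf. e.g. \cite{DZ98}), gives
\[
\log\E\,e^{\sum_z(\phi+\lambda F)(Y_z)}\leq\frac NR\log\E\,e^{R(\phi+\lambda F)(Y_0)}=N(m+o(1))
\]
as $R\to\infty$. Jensen's inequality for independent rows of law $\av\cdot_{b+\eps u}$, with $u$ optimal, gives $\log\E\,e^{\sum_z\phi(Y_z)}\geq Nm-O(R)$. Therefore
\[
\lambda\sum_z\nu_I(F(Y_z))\leq\log\nu_I\big(e^{\lambda\sum_zF(Y_z)}\big)\leq N\,o(1)+O(R).
\]
The average of $\nu_I(F(Y_z))$ over $z$ is thus $o(1)+O(1/K)$, which is below $\theta^2/16$ for $K$ and $R$ large. \qed

\begin{thebibliography}{99}

\bibitem{Aiz80} M.~Aizenman. Translation invariance and instability of phase coexistence in the two-dimensional Ising system. \emph{Comm. Math. Phys.} 73 (1980).

\bibitem{vB75} H.~van Beijeren. Interface sharpness in the Ising system. \emph{Comm. Math. Phys.} 40 (1975).

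\bibitem{Bod06} T.~Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields} 135 (2006).

\bibitem{BK93} M.~Bramson and S.~Kalikow. Nonuniqueness in $g$-functions. \emph{Israel J. Math.} 84 (1993).

\bibitem{BLP79} J.~Bricmont, J.~L. Lebowitz and C.-E. Pfister. On the equivalence of boundary conditions. \emph{J. Stat. Phys.} 21 (1979).

\bibitem{CELR18} L.~Coquille, A.~C.~D. van Enter, A.~Le Ny and W.~M. Ruszel. Absence of Dobrushin states for $2d$ long-range Ising models. \emph{J. Stat. Phys.} 172 (2018).

\bibitem{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.

\bibitem{Dob72} R.~L. Dobrushin. Gibbs state describing coexistence of phases for a three-dimensional Ising model. \emph{Theory Probab. Appl.} 17 (1972).

\bibitem{Dys69} F.~J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969).

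\bibitem{ES88} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988).

\bibitem{EM90} A.~C.~D. van Enter and J.~Mi\c{e}kisz. Breaking of periodicity at positive temperatures. \emph{Comm. Math. Phys.} 134 (1990).

\bibitem{EZ97} A.~C.~D. van Enter and B.~Zegarli\'nski. Non-periodic long-range order for one-dimensional pair interactions. \emph{J. Phys. A} 30 (1997).

\bibitem{FVV82} M.~Fannes, P.~Vanheuverzwijn and A.~Verbeure. Energy-entropy inequalities for classical lattice systems. \emph{J. Stat. Phys.} 29 (1982).

\bibitem{FV17} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{FS82} J.~Fr\"ohlich and T.~Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84 (1982).

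\bibitem{Geo11} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 2nd edition, 2011.

\bibitem{Hig81} Y.~Higuchi. On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model. In \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981.

\bibitem{Hol74} R.~Holley. Remarks on the FKG inequalities. \emph{Comm. Math. Phys.} 36 (1974).

\bibitem{Isr79} R.~B. Israel. \emph{Convexity in the Theory of Lattice Gases}. Princeton University Press, 1979.

\bibitem{Leb74} J.~L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35 (1974).

\bibitem{Leb77} J.~L. Lebowitz. Coexistence of phases in Ising ferromagnets. \emph{J. Stat. Phys.} 16 (1977).

\bibitem{LP66} J.~L. Lebowitz and O.~Penrose. Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition. \emph{J. Math. Phys.} 7 (1966).

\bibitem{MMS77} A.~Messager and S.~Miracle-Sol\'e. Correlation functions and boundary conditions in the Ising ferromagnet. \emph{J. Stat. Phys.} 17 (1977).

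\bibitem{Rao20} A.~Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.} 48 (2020), 760--777.

\bibitem{Sch77} R.~Schrader. New correlation inequalities for the Ising model and $P(\phi)$ theories. \emph{Phys. Rev. B} 15 (1977).

\bibitem{Top78} D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26 (1978).

\end{thebibliography}

\end{document}
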